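\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[total={155mm,225mm}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{SA}{Standing Convention}

\newcommand{\lra}{\longrightarrow}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\sub}{{\rm sub}}
\newcommand{\bv}{\bigvee}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ep}{\varepsilon}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=0pt}

\begin{document}

\title{Algebraic $[0,1]$-lattices and compactly generated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2004, Escard\'o, Lawson and Simpson compared three cartesian closed categories: the quotients of locally compact Hausdorff spaces, the quotients of locally compact spaces, and the quotients of core-compact spaces. The three agree on Hausdorff spaces, and it was left open whether the last two differ at all. This paper shows that they do, and then investigates whether sobriety can replace the Hausdorff axiom. The main tool is the lattice of lower semicontinuous functions on a locally compact sober space, which is algebraic when enriched over $[0,1]$. It is proved that the three categories contain the same sober spaces of weight at most $\aleph_1$; but there is a locally compact, sober $T_1$ space of weight at most $2^{\aleph_1}$ that is not a quotient of any locally compact Hausdorff space.
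\end{abstract}

\section{Introduction}

A subset of a topological space $X$ is \emph{$k$-open} if its preimage under every continuous map from a compact Hausdorff space to $X$ is open. The space is \emph{compactly generated} if all of its $k$-open sets are open, or equivalently, if it is a quotient of a locally compact Hausdorff space. These spaces form a cartesian closed category ${\sf K}$.

Outside the Hausdorff world there are other natural test spaces. Testing with all locally compact spaces gives a category ${\sf LK}$. Testing with all core-compact spaces, which are the exponentiable objects of ${\sf Top}$, gives a category ${\sf CK}$. Both are again cartesian closed \cite{Day,ELS}, and
\[{\sf K}\subseteq{\sf LK}\subseteq{\sf CK}.\]
Isbell \cite{Isbell} proved that the first inclusion is proper. Escard\'o, Lawson and Simpson \cite{ELS} compared the categories in detail. They showed that all three contain the same Hausdorff spaces and that every dcpo with its Scott topology already lies in ${\sf K}$. They left open whether the second inclusion is proper.

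In this paper we settle that problem, together with the corresponding problem for sober spaces, which are the usual substitute for Hausdorff spaces in domain theory and in the theory of locales. We prove the following in ZFC.
\begin{itemize}\setlength{\itemsep}{0pt}
\item ${\sf LK}\neq{\sf CK}$. In fact, there is a core-compact $T_1$ space of weight $\aleph_1$ whose topology is not determined by its compact subsets (Theorem \ref{core}).
\item The three categories contain the same sober spaces of weight at most $\aleph_1$. In particular, every locally compact sober space of such weight is compactly generated (Theorem \ref{small} and Corollary \ref{collapse}).
\item There is a compact, locally compact, sober $T_1$ space of weight at most $2^{\aleph_1}$ that is not compactly generated (Theorem \ref{large}).
\end{itemize}
So both weight bounds are best possible: the first outright, and the second in the sense that it cannot be raised to $\aleph_2$ if $2^{\aleph_1}=\aleph_2$.

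Our enriched viewpoint follows the work of Yu and Zhang \cite{YZ} on the enriched form of Scott's injectivity theorem. They replace the two truth-values by the interval $[0,1]$, and they control the resulting real-valued approximation through directed joins in the underlying lattice. For an Archimedean t-norm this makes the interval an \emph{algebraic} $[0,1]$-lattice, although as an ordinary lattice it has no compact element but $0$. A similar change of truth-values applies to the topology of a locally compact sober space $Z$. There may be no nonempty compact open set in $Z$, but the $[0,1]$-valued open sets always form an algebraic $[0,1]$-lattice. Its compact elements can be split along open covers up to an arbitrarily small error, and the errors can be summed. Iterating this produces locally compact Hausdorff test spaces.

Some comments on earlier work are in order.

The compact elements that we use are the Dini functions of Kirchberg \cite{Kirchberg}, and no novelty is claimed for their basic properties in Section \ref{sec:dini}. Maps from locally compact Hausdorff spaces that behave like our test maps are called pseudo-open by Harnisch and Kirchberg \cite{HK}.

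The space in Theorem \ref{core} is a short modification of the core-compact space of Hofmann and Lawson \cite{HL} that is not locally compact. Their space is second countable, hence compactly generated. We replace its unit interval by $\omega_1+1$ and its non-Borel set by a stationary set, and we refine the topology to make it $T_1$.

The construction in Section \ref{sec:small} is a real-valued form of Dobbertin's construction of Vaught measures with values in distributive semilattices of size at most $\aleph_1$ \cite{Dobbertin}. The two-valued construction applies to spaces with a base of compact open sets. Wehrung \cite{Wehrung} showed that it breaks down at $\aleph_2$. This does not by itself give a space that is not compactly generated, because a test map may have a very small image. Our example rests instead on a Hausdorff gap and a tree diagonalization of the kind familiar from Shelah's black boxes. We know of no earlier sober example.

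\section{Generated spaces and sober spaces}

This section fixes the terminology and records the facts that we quote. Our references are \cite{Gierz} for continuous lattices and sober spaces and \cite{Jech} for set theory.

Compactness includes no separation axiom. A space is \emph{locally compact} if every neighborhood of a point contains a compact neighborhood of that point. For open sets $V,U$ we write $V\ll U$ if every open cover of $U$ has a finite subfamily that covers $V$. A space is \emph{core-compact} if every open set $U$ is the union of the open sets $V\ll U$. The \emph{weight} of a space is the least size of a base.

In the \emph{specialization order}, $x\leq y$ means that every open set containing $x$ contains $y$. Upper sets for this order are called \emph{saturated}. A space is \emph{sober} if every irreducible closed set is the closure of a unique point.

\begin{thm}[Hofmann--Mislove, see {\cite[Section II-1]{Gierz}}]\label{HM}
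Let $\{C_i\}_i$ be a filtered family of compact saturated subsets of a sober space. Then $\bigcap_iC_i$ is compact, and every open set that contains $\bigcap_iC_i$ contains some $C_i$.
\end{thm}

\begin{thm}[Hofmann--Lawson, {\cite{HL}}, {\cite[Section V-5]{Gierz}}]\label{sobrification}
The sobrification of a core-compact space is locally compact.
\end{thm}

Let $\mathcal{C}$ be a class of spaces. A subset $O$ of a space $X$ is \emph{$\mathcal{C}$-open} if $g^{-1}(O)$ is open for every continuous $g\colon C\lra X$ with $C\in\mathcal{C}$. The space $X$ is \emph{$\mathcal{C}$-generated} if every $\mathcal{C}$-open set is open. Taking for $\mathcal{C}$ the compact Hausdorff spaces, the locally compact spaces and the core-compact spaces, we obtain the \emph{compactly generated}, \emph{locally compactly generated} and \emph{core-compactly generated} spaces. These are the objects of ${\sf K}$, ${\sf LK}$ and ${\sf CK}$. Every first countable space is compactly generated, since its topology is determined by convergent sequences.

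\begin{lem}\label{kopen}
Let $O$ be a $k$-open subset of a space $X$. Then $O$ is saturated, and $\pi^{-1}(O)$ is open for every continuous map $\pi\colon P\lra X$ with $P$ locally compact Hausdorff.
\end{lem}

\begin{proof}
Let $x\in O$ and $x\leq y$. The map $\omega+1\lra X$ that sends $\omega$ to $x$ and all other points to $y$ is continuous. The preimage of $O$ is open and contains $\omega$, so $y\in O$. For the second assertion, restrict $\pi$ to compact neighborhoods.
\end{proof}

The rest of the paper answers the following question.

\begin{ques}\label{Q}
Is every core-compactly generated space locally compactly generated? Is every \emph{sober} core-compactly generated space, and in particular every locally compact sober space, compactly generated?
\end{ques}

\section{Algebraic $[0,1]$-lattices of semicontinuous functions}\label{sec:dini}

\begin{SA}
The interval $[0,1]$ carries the \L ukasiewicz t-norm $p\mathbin{\&}q=\max\{0,p+q-1\}$, with implication $p\to q=\min\{1,1-p+q\}$. Inequalities between functions, such as $f\leq h+\ep$, are pointwise. We write $[f\geq t]$ for $\{z\mid f(z)\geq t\}$, and similarly $[f>t]$.
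\end{SA}

For a space $Z$, let $\CL Z$ be the set of lower semicontinuous functions $Z\lra[0,1]$. It is closed under arbitrary joins, finite meets and the operations $p\mathbin{\&}-$. It is therefore a complete $[0,1]$-lattice under
\[\sub_Z(f,h)=\bigwedge_{z\in Z}f(z)\to h(z).\]
Note that $\sub_Z(f,h)\geq 1-\ep$ if and only if $f\leq h+\ep$.

In a complete $[0,1]$-lattice, enriched directed suprema reduce to ordinary directed joins; see \cite{LZ} and \cite[Proposition 5.4, Corollary 5.5]{YZ}. Thus $f$ is \emph{compact} in the enriched sense exactly when $\sub_Z(f,-)$ preserves directed joins, and $\CL Z$ is \emph{algebraic} as soon as every element is a directed join of compact ones.

\begin{defn}
A function $f\in\CL Z$ is a \emph{Dini function} if $[f\geq t]$ is compact for every $t>0$.
\end{defn}

The sets $[f\geq t]$ are always saturated. The function $0$ is a Dini function, and so is the join of two Dini functions. Their meet need not be.

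\begin{lem}\label{bump}
Let $Z$ be locally compact and sober, let $U\subseteq Z$ be open and let $z\in U$. There is a Dini function $d$ such that $d(z)=1$ and $d$ vanishes outside $U$.
\end{lem}

\begin{proof}
For open sets, write $V\Subset W$ if $V\subseteq C\subseteq W$ for some compact saturated set $C$. By local compactness, every compact subset of an open set $W$ lies in some open $V\Subset W$. Hence $\Subset$ interpolates, and we can choose open sets $U_s$, for dyadic $s\in[0,1]$, such that $U_0=U$, $z\in U_1$, and $U_{s'}\Subset U_s$ whenever $s<s'$. Put $d(y)=\sup\{s\mid y\in U_s\}$, where $\sup\varnothing=0$. Then $[d>t]=\bigcup_{s>t}U_s$, so $d\in\CL Z$.

Given $0<t\leq1$, take dyadic numbers $s_1<s_2<\cdots$ converging to $t$, and compact saturated sets $C_n$ with $U_{s_{n+1}}\subseteq C_n\subseteq U_{s_n}$. The $C_n$ decrease and have intersection $[d\geq t]$, which is compact by Theorem \ref{HM}.
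\end{proof}

\begin{prop}\label{algebraic}
Let $Z$ be locally compact and sober.
\begin{enumerate}
\item Every $h\in\CL Z$ is the join of the directed set of Dini functions below it.
\item Let $f$ be a Dini function and let $\mathcal{H}\subseteq\CL Z$ be directed with $f\leq\bv\mathcal{H}$. Then for each $\ep>0$ there is $h\in\mathcal{H}$ with $f\leq h+\ep$.
\item A uniform limit of Dini functions is a Dini function.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $0<r<h(z)$. Apply Lemma \ref{bump} with $U=[h>r]$. Then $rd$ is a Dini function below $h$ with value $r$ at $z$.

(ii) Choose $n$ with $2/n\leq\ep$. For $k=1,\dots,n$, the compact set $[f\geq k/n]$ is covered by the directed family of open sets $[h>(k-1)/n]$, $h\in\mathcal{H}$. So a single $h\in\mathcal{H}$ satisfies $[f\geq k/n]\subseteq[h>(k-1)/n]$ for all $k$. It follows that $f\leq h+2/n$.

(iii) A uniform limit $f$ of Dini functions is lower semicontinuous. Given $t>0$, take $0<s_1<s_2<\cdots$ converging to $t$, and Dini functions $f_n$ within $(s_{n+1}-s_n)/2$ of $f$. The compact saturated set $C_n=[f_n\geq(s_n+s_{n+1})/2]$ satisfies
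\[[f\geq s_{n+1}]\subseteq C_n\subseteq[f\geq s_n].\]
So the $C_n$ decrease to $[f\geq t]$, and Theorem \ref{HM} applies.
\end{proof}

Applying (ii) to the families $\{\min\{1,h+c\}\mid h\in\mathcal{H}\}$, $c\geq0$, shows that Dini functions are compact in the enriched sense. So by (i), $\CL Z$ is an algebraic $[0,1]$-lattice. When $Z$ is a singleton this is the \L ukasiewicz case of \cite[Corollary 5.18]{YZ}. As in \cite[Proposition 5.7]{YZ}, the underlying lattice is continuous.

\begin{cor}\label{continuous}
If $Z$ is locally compact and sober, then $\CL Z$ is a continuous lattice.
\end{cor}

\begin{proof}
If $d\leq f$ is a Dini function and $\ep>0$, then $\max\{0,d-\ep\}$ is way below $f$ by (ii). These functions have join $f$ by (i).
\end{proof}

\section{Core-compact spaces}

We answer the first part of Question \ref{Q} with a space built from the continuous lattice $\CL(\omega_1+1)$.

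\begin{thm}\label{core}
There is a core-compact $T_1$ space $X$ of weight $\aleph_1$ with a non-open subset $O$ such that $O\cap C$ is open in $C$ for every compact $C\subseteq X$. In particular, $X$ is not locally compactly generated.
\end{thm}

\begin{proof}
Let $T=\omega_1+1$ with the order topology. Fix a set $S\subseteq\omega_1$ such that both $S$ and $\omega_1\setminus S$ are stationary, and two disjoint countable dense subsets $E,E'$ of $(0,1)$. Put $E_\alpha=E$ for $\alpha\in S$ and $E_\alpha=E'$ for $\alpha\in T\setminus S$. Let
\[X=\{(\alpha,r)\mid\alpha\in T,\ r\in E_\alpha\},\qquad U_f=\{(\alpha,r)\in X\mid r<f(\alpha)\}\quad(f\in\CL T).\]
The map $f\mapsto U_f$ preserves joins and finite meets. So the sets $U_f\setminus F$, with $F$ finite, form a base of a $T_1$ topology on $X$. It suffices to use the functions $f=r\cdot1_V$ with $r$ rational and $V$ an open interval of $T$, so the weight is at most $\aleph_1$. The projection $p\colon X\lra T$ is continuous, since $p^{-1}(V)=U_{1_V}$.

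\textbf{Step 1}. $X$ is core-compact. By Corollary \ref{continuous}, $U_f\setminus F$ is the union of the sets $U_h\setminus F$ with $h$ way below $f$. So it suffices to show that $U_h\setminus F\ll U_f\setminus F$ for such $h$.

Let the basic sets $U_{f_i}\setminus F_i$ cover $U_f\setminus F$. Each $E_\alpha$ remains dense when finitely many points are removed, so $f\leq\bv_if_i$. Hence $h$ is below the join of finitely many $f_i$. The corresponding basic sets cover all but finitely many points of $U_h\setminus F$. The remaining points lie in $U_f\setminus F$, so finitely many further members cover them.

\textbf{Step 2}. If $C\subseteq X$ is compact, then $p(C)\cap\omega_1$ is bounded in $\omega_1$. For $r\in[0,1]$, write $U_r$ for the open set given by the constant function $r$. Let $\alpha\in p(C)$. The fibre $C\cap p^{-1}(\alpha)$ is compact, so it has a point with largest second coordinate, say $\varphi(\alpha)\in E_\alpha$. Indeed, otherwise the sets $U_r$, for $(\alpha,r)\in C$, would cover the fibre with no finite subcover. For each $r$, the set
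\[C_r=\{\alpha\in p(C)\cap\omega_1\mid\varphi(\alpha)\geq r\}=p(C\setminus U_r)\cap\omega_1\]
is closed in $\omega_1$, because $p(C\setminus U_r)$ is compact.

Suppose that $C_0$ is unbounded, and let $\rho=\sup\{r\mid C_r\text{ is unbounded}\}$. Then $C_\rho$ is closed and unbounded: either $\rho=0$, or $C_\rho$ is the intersection of the countably many closed unbounded sets $C_r$ with $r<\rho$ rational. On the other hand, the union of the $C_r$ with $r>\rho$ rational is bounded. Hence $\varphi$ has the constant value $\rho$ on a closed unbounded set. That set meets both $S$ and $\omega_1\setminus S$, so $\rho\in E\cap E'$, a contradiction.

\textbf{Step 3}. Let $O=p^{-1}(\{\omega_1\})$. If $C$ is compact, then Step 2 gives $\beta<\omega_1$ with $O\cap C=p^{-1}((\beta,\omega_1])\cap C$, which is open in $C$. But $O$ is not open. If $U_f\setminus F$ meets $O$, then $f(\omega_1)>0$. So $f(\alpha)>0$ for some $\alpha<\omega_1$, and $U_f\setminus F$ contains points over $\alpha$.

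Finally, let $g\colon Z\lra X$ be continuous with $Z$ locally compact. Each point of $Z$ has a compact neighborhood $N$, and $g^{-1}(O)\cap N$ is open in $N$ because $g(N)$ is compact. So $g^{-1}(O)$ is open. Thus $X$ is not locally compactly generated. In particular it is not second countable, and its weight is exactly $\aleph_1$.
\end{proof}

\section{Sober spaces of weight at most $\aleph_1$}\label{sec:small}

This section is devoted to the positive result.

\begin{thm}\label{small}
Let $X$ be a space of weight at most $\aleph_1$, let $Z$ be a locally compact sober space, and let $g\colon Z\lra X$ be continuous. Then $g^{-1}(O)$ is open for every $k$-open subset $O$ of $X$.
\end{thm}

The proof needs one definition and two lemmas, in all of which $Z$ is locally compact and sober.

\begin{defn}
A \emph{Dini measure} on a Boolean algebra $B$ is a map $\mu$ from $B$ to the Dini functions on $Z$ such that $\mu(0)=0$ and $\mu(a\vee b)=\mu(a)\vee\mu(b)$ for all $a,b\in B$.
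\end{defn}

On a finite Boolean algebra, a Dini measure is given by an arbitrary choice of Dini functions at the atoms.

\begin{lem}\label{split}
Let $\mu$ be a Dini measure on a countable Boolean algebra $B$ and let $\ep>0$. Let $h_0,h_1\in\CL Z$ and $z\in Z$ satisfy
\[\mu(1)\leq h_0\vee h_1,\qquad\mu(1)(z)\leq h_0(z).\]
Then there are Dini measures $\mu_0,\mu_1$ on $B$ such that
\begin{enumerate}
\item $\mu(b)=\mu_0(b)\vee\mu_1(b)$ for all $b\in B$;
\item $\mu_0(b)(z)=\mu(b)(z)$ for all $b\in B$;
\item $\mu_i(1)\leq h_i+\ep$ for $i=0,1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $B$ as the union of finite subalgebras $\{0,1\}=B_0\subseteq B_1\subseteq\cdots$, and put $\ep_n=\ep/2^{n+1}$. We construct Dini measures $\nu_0^n,\nu_1^n$ on $B_n$ such that $\nu_i^0(1)\leq h_i$ and, for all $b\in B_n$ and $i=0,1$,
\begin{gather}
\nu_i^n(b)\leq\mu(b)\leq(\nu_0^n(b)\vee\nu_1^n(b))+\ep_n,\label{a}\\
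\mu(b)(z)\leq\nu_0^n(b)(z)+\ep_n,\label{b}\\
|\nu_i^{n+1}(b)-\nu_i^n(b)|\leq\ep_n.\label{c}
\end{gather}
These inequalities are stable under finite joins, so it suffices to secure them at the atoms of $B_n$.

The functions $\mu(1)\wedge h_0$ and $\mu(1)\wedge h_1$ have join $\mu(1)$, and the first agrees with $\mu(1)$ at $z$. By Proposition \ref{algebraic}\,(i) and (ii), sufficiently large Dini functions $\nu_i^0(1)\leq\mu(1)\wedge h_i$ satisfy \eqref{a} and \eqref{b} for $n=0$.

Suppose that $\nu_0^n,\nu_1^n$ are given. For an atom $b$ of $B_{n+1}$, let $\hat b$ be the atom of $B_n$ above it, and put
\[h_{i,b}=\mu(b)\wedge(\nu_i^n(\hat b)+\ep_n)\in\CL Z.\]
Since $\mu(b)\leq\mu(\hat b)$, it follows from \eqref{a} and \eqref{b} that
\[h_{0,b}\vee h_{1,b}=\mu(b),\qquad h_{0,b}(z)=\mu(b)(z).\]
Moreover, for each atom $a$ of $B_n$,
\[\bv_{\hat b=a}h_{i,b}=\mu(a)\wedge(\nu_i^n(a)+\ep_n)\geq\nu_i^n(a).\]
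The families $(d_{i,b})_{i,b}$ of Dini functions with $d_{i,b}\leq h_{i,b}$ form a directed set whose join is $(h_{i,b})_{i,b}$. The functions $\mu(b)$ and $\nu_i^n(a)$ are Dini functions. So by Proposition \ref{algebraic}\,(ii), each of the finitely many requirements
\[\mu(b)\leq(d_{0,b}\vee d_{1,b})+\ep_{n+1},\qquad
\mu(b)(z)\leq d_{0,b}(z)+\ep_{n+1},\qquad
\nu_i^n(a)\leq\Big(\bv_{\hat b=a}d_{i,b}\Big)+\ep_n\]
holds for all sufficiently large families. Choose a family that meets all of them, and put $\nu_i^{n+1}(b)=d_{i,b}$. Then \eqref{a} and \eqref{b} hold for $n+1$. The third requirement and the bound $d_{i,b}\leq\nu_i^n(\hat b)+\ep_n$ give \eqref{c}.

By \eqref{c}, for each $b\in B$ the functions $\nu_i^n(b)$ converge uniformly. The limit $\mu_i(b)$ is a Dini function by Proposition \ref{algebraic}\,(iii), and $\mu_i$ preserves finite joins. Passing to the limit in \eqref{a} and \eqref{b} gives (i) and (ii). Finally, $\mu_i(1)\leq\nu_i^0(1)+\sum_n\ep_n\leq h_i+\ep$.
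\end{proof}

Let $\B$ be the Boolean algebra of clopen subsets of the Cantor cube $2^{\omega_1}$. Let $o\in2^{\omega_1}$ be the point with all coordinates $0$, and put $e_\alpha^i=\{\sigma\in2^{\omega_1}\mid\sigma(\alpha)=i\}$.

\begin{lem}\label{measure}
Let $z\in Z$ and let $\mathcal{V}$ be a nonempty family of at most $\aleph_1$ open subsets of $Z$. There is a Dini measure $\mu$ on $\B$ with the following properties.
\begin{enumerate}
\item $\mu(b)(z)=1$ whenever $o\in b$.
\item Let $a\in\B$, let $0<s<t<1$ be rational, and let $V_0,V_1\in\mathcal{V}$ be such that $z\in V_0$ or $z\notin V_1$. If $[\mu(a)\geq s]\subseteq V_0\cup V_1$, then there is $\alpha<\omega_1$ such that
\[[\mu(a\cap e_\alpha^i)\geq t]\subseteq V_i\qquad(i=0,1).\]
\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha\leq\omega_1$, let $\B_\alpha$ consist of the clopen sets that depend only on coordinates below $\alpha$. Then $\B_\alpha$ is countable for $\alpha<\omega_1$, and $\B_\lambda=\bigcup_{\alpha<\lambda}\B_\alpha$ for limit $\lambda\leq\omega_1$. Each element of $\B_{\alpha+1}$ has a unique expression
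\[\langle b_0,b_1\rangle=(b_0\cap e_\alpha^0)\cup(b_1\cap e_\alpha^1),\qquad b_0,b_1\in\B_\alpha.\]
There are $\aleph_1$ tuples $(a,s,t,V_0,V_1)$ as in the first sentence of (ii). List them in a sequence of length $\omega_1$ in which each occurs cofinally often.

We define $\mu$ on $\B_\alpha$ by recursion on $\alpha$, maintaining (i). For $\alpha=0$, let $\mu(2^{\omega_1})$ be a Dini function with value $1$ at $z$; one exists by Lemma \ref{bump}. At limit stages take unions.

Suppose that $\mu$ is defined on $\B_\alpha$, and let $(a,s,t,V_0,V_1)$ be the tuple with index $\alpha$. If $a\notin\B_\alpha$, or if $[\mu(a)\geq s]\not\subseteq V_0\cup V_1$, put $\mu\langle b_0,b_1\rangle=\mu(b_0\cup b_1)$. This extends $\mu$ and preserves (i).

Otherwise put $h_i=s\vee1_{V_i}$, so that $\mu(a)\leq h_0\vee h_1$. We also have $\mu(a)(z)\leq h_0(z)$: either $z\in V_0$ and $h_0(z)=1$, or $z\notin V_0\cup V_1$ and $\mu(a)(z)<s$. Apply Lemma \ref{split} to the Dini measure $b\mapsto\mu(a\cap b)$ on $\B_\alpha$, with $0<\ep<t-s$. With the resulting $\mu_0,\mu_1$, define
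\[\mu\langle b_0,b_1\rangle=\mu_0(b_0)\vee\mu_1(b_1)\vee\mu((b_0\cup b_1)\setminus a).\]
This is a Dini measure on $\B_{\alpha+1}$. It extends the given one, because its value at $b=\langle b,b\rangle$ is $\mu(a\cap b)\vee\mu(b\setminus a)=\mu(b)$. If $o\in\langle b_0,b_1\rangle$, then $o\in b_0$, and
\[\mu\langle b_0,b_1\rangle(z)\geq\mu(a\cap b_0)(z)\vee\mu(b_0\setminus a)(z)=\mu(b_0)(z)=1.\]
So (i) is preserved. Lastly, $\mu(a\cap e_\alpha^i)=\mu_i(a)\leq h_i+\ep$, and $h_i+\ep<t$ outside $V_i$. So $\alpha$ is as required in (ii) for this tuple.

Every tuple occurs at some stage $\alpha$ with $a\in\B_\alpha$. Hence the resulting Dini measure on $\B$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $z\in g^{-1}(O)$. Take a base $\mathcal{U}$ of $X$, of size at most $\aleph_1$, that contains $\varnothing$ and $X$ and is closed under finite unions. Let $\mu$ be given by Lemma \ref{measure} for $z$ and $\mathcal{V}=\{g^{-1}(U)\mid U\in\mathcal{U}\}$. For $(\sigma,t)\in2^{\omega_1}\times(0,1]$, put
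\[Q(\sigma,t)=\bigcap\{[\mu(b)\geq t]\mid\sigma\in b\in\B\},\qquad P=\{(\sigma,t)\mid Q(\sigma,t)\neq\varnothing\}.\]
Here $(0,1]$ has its usual topology.

\textbf{Step 1}. $P$ is locally compact and Hausdorff. The set $Q(\sigma,t)$ is the intersection of the filtered family of compact saturated sets $[\mu(b)\geq s]$, where $\sigma\in b$ and $s\in(0,t)$ is rational. By Theorem \ref{HM} it is compact, and for every open $V\subseteq Z$,
\begin{equation}\label{usc}
Q(\sigma,t)\subseteq V\ \Longrightarrow\ [\mu(b)\geq s]\subseteq V\ \text{ for some $b\ni\sigma$ and some rational $s\in(0,t)$}.
\end{equation}
For such $b$ and $s$, we have $Q(\sigma',t')\subseteq V$ for all $(\sigma',t')\in b\times(s,1]$. So the set $\{(\sigma,t)\mid Q(\sigma,t)\subseteq V\}$ is open. Taking $V=\varnothing$ shows that $P$ is closed in $2^{\omega_1}\times(0,1]$.

\textbf{Step 2}. There is a continuous map $\pi\colon P\lra X$ such that
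\begin{equation}\label{pi}
\pi(p)\in U\iff g(Q(p))\subseteq U
\end{equation}
for all $p\in P$ and all open $U\subseteq X$.

Let $p=(\sigma,t)\in P$, and suppose that $Q(p)\subseteq V_0\cup V_1$ with $V_0,V_1\in\mathcal{V}$. After exchanging the two sets if necessary, we have $z\in V_0$ or $z\notin V_1$. By \eqref{usc} there are $a\ni\sigma$ and rational numbers $0<s<s'<t$ with $[\mu(a)\geq s]\subseteq V_0\cup V_1$. Take $\alpha$ as in Lemma \ref{measure}\,(ii) for $(a,s,s',V_0,V_1)$, and let $i=\sigma(\alpha)$. Then
\[Q(p)\subseteq[\mu(a\cap e_\alpha^i)\geq s']\subseteq V_i.\]
Thus the members of $\mathcal{U}$ that do not contain the nonempty compact set $g(Q(p))$ are closed under finite unions. Hence they do not cover it. Let $\pi(p)$ be a point of $g(Q(p))$ that lies in none of them. Then \eqref{pi} holds, and $\pi$ is continuous by Step 1.

\textbf{Step 3}. The point $p_0=(o,1)$ belongs to $P$, and $\pi(p_0)\in O$. By Lemma \ref{measure}\,(i) we have $z\in Q(p_0)$, so $p_0\in P$. Let $g(z)\in U\in\mathcal{U}$. Apply Lemma \ref{measure}\,(ii) with $a=2^{\omega_1}$, $s=1/3$, $t=2/3$, $V_0=g^{-1}(U)$ and $V_1=Z$. It gives $\alpha$ with
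\[Q(p_0)\subseteq[\mu(e_\alpha^0)\geq2/3]\subseteq g^{-1}(U).\]
So $\pi(p_0)\in U$. This shows that $g(z)\leq\pi(p_0)$, and $O$ is saturated by Lemma \ref{kopen}.

\textbf{Step 4}. By Lemma \ref{kopen}, $\pi^{-1}(O)$ is an open neighborhood of $p_0$ in $P$. So there are $b\in\B$ with $o\in b$, and $r\in(0,1)$, such that
\[P\cap(b\times[r,1])\subseteq\pi^{-1}(O).\]
The set $W=[\mu(b)>r]$ is an open neighborhood of $z$. We finish by showing that $g(W)\subseteq O$.

Let $y\in W$. The sets $c\in\B$ with $\mu(c)(y)<r$ form an ideal of $\B$ that does not contain $b$. Since $b$ is compact, some $\sigma\in b$ lies in no member of this ideal. This means that $y\in Q(\sigma,r)$. Hence $(\sigma,r)\in P$ and $\pi(\sigma,r)\in O$. By \eqref{pi} we have $\pi(\sigma,r)\leq g(y)$. Therefore $g(y)\in O$.
\end{proof}

\begin{cor}\label{collapse}
For a sober space $X$ of weight at most $\aleph_1$, the following are equivalent:
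\begin{enumerate}[label={\rm(\arabic*)}]
\item $X$ is compactly generated.
\item $X$ is locally compactly generated.
\item $X$ is core-compactly generated.
\end{enumerate}
In particular, every locally compact sober space of weight at most $\aleph_1$ is a quotient of a locally compact Hausdorff space.
\end{cor}

\begin{proof}
Only $(3)\Rightarrow(1)$ needs proof. Let $O$ be $k$-open, and let $f\colon C\lra X$ be continuous with $C$ core-compact. Since $X$ is sober, $f$ factors through the sobrification of $C$, which is locally compact by Theorem \ref{sobrification}. So $f^{-1}(O)$ is open by Theorem \ref{small}. Hence $O$ is open by (3).
\end{proof}

By Theorem \ref{core}, sobriety cannot be omitted from this corollary.

\section{Sober spaces of larger weight}

The bound on the weight was used only to apply Lemma \ref{split} to countable algebras. We now show that some bound is necessary, which answers the second part of Question \ref{Q} in the negative.

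\begin{thm}\label{large}
There is a compact, locally compact, sober $T_1$ space of weight at most $2^{\aleph_1}$ that is not compactly generated. It has a base of compact open sets, and it is the union of a countable discrete open subspace and a compact Hausdorff closed subspace.
\end{thm}

Let $\N^*=\beta\N\setminus\N$ be the space of free ultrafilters on $\N$. For $A\subseteq\N$, put $A^*=\{u\in\N^*\mid A\in u\}$. These are exactly the clopen subsets of $\N^*$, and $A^*\subseteq B^*$ if and only if $A\setminus B$ is finite. A \emph{section} of a map $q\colon Y\lra\N^*$ \emph{over $A^*$} is a continuous map $s\colon A^*\lra Y$ with $q(s(u))=u$ for all $u\in A^*$. We regard $2=\{0,1\}$ as a discrete group under addition modulo $2$.

We use Hausdorff's gap theorem \cite{Hausdorff,Jech} in its topological form: there are increasing $\omega_1$-sequences of clopen sets $A_\alpha^*$ and $B_\alpha^*$ in $\N^*$, with $A_\alpha^*\cap B_\alpha^*=\varnothing$ for all $\alpha$, such that no clopen set contains all the $A_\alpha^*$ and misses all the $B_\alpha^*$. Two lemmas turn such a gap into an open map without local sections.

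\begin{lem}\label{onegap}
For each infinite $A\subseteq\N$ there are a set $\Lambda_A$ of size at most $2^{\aleph_1}$ and a closed subset $Y_A$ of $\N^*\times2^{\Lambda_A}$ such that the projection $q_A\colon Y_A\lra\N^*$ is open, is surjective, and has no section over $A^*$.
\end{lem}

\begin{proof}
Since $A^*$ is homeomorphic to $\N^*$, we may take the gap inside $A^*$. Put $T_\alpha=A_\alpha^*\cup B_\alpha^*$ and $G=\bigcup_{\alpha<\omega_1}T_\alpha$. Let $\gamma\colon G\lra2$ be $1$ on each $A_\alpha^*$ and $0$ on each $B_\alpha^*$. Then $\gamma$ is continuous and has no continuous extension $A^*\lra2$. Let
\[\Lambda=\Lambda_A=\prod_{\alpha<\omega_1}C(T_\alpha,2),\]
where $C(T_\alpha,2)$ is the set of continuous maps $T_\alpha\lra2$. Then $|\Lambda|\leq(2^{\aleph_0})^{\aleph_1}=2^{\aleph_1}$.

For $\eta\in\Lambda$, define a continuous map $\hat\eta\colon G\lra2$ as follows. If some function on $G$ restricts to $\eta(\alpha)$ on $T_\alpha$ for every $\alpha$, let $\hat\eta$ be that function. Otherwise let $\hat\eta=0$. Put $\gamma_\eta=\gamma+\hat\eta$. For distinct $\eta,\theta\in\Lambda$, let $\delta(\eta,\theta)<\omega_1$ be the first ordinal at which they differ. Define $Y_A$ to be the set of all $(u,y)\in\N^*\times2^\Lambda$ such that
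\begin{equation}\label{constraint}
y(\eta)+\gamma_\eta(u)=y(\theta)+\gamma_\theta(u)\qquad\text{whenever $\eta\neq\theta$ and $u\in T_{\delta(\eta,\theta)}$}.
\end{equation}
For each pair $\eta\neq\theta$ this condition defines a clopen set, so $Y_A$ is closed.

\textbf{Step 1}. $q_A$ is open and surjective. Fix $u\in\N^*$, and write $\eta\sim_u\theta$ if $\eta=\theta$ or $u\in T_{\delta(\eta,\theta)}$. This is an equivalence relation, because the $T_\alpha$ increase and $\delta(\eta,\zeta)\geq\min\{\delta(\eta,\theta),\delta(\theta,\zeta)\}$ for distinct $\eta,\theta,\zeta$. If $u\notin G$, the fibre of $Y_A$ over $u$ is all of $2^\Lambda$. If $u\in G$, it consists of those $y$ for which $\eta\mapsto y(\eta)+\gamma_\eta(u)$ is constant on each $\sim_u$-class.

In either case, a function $v\colon J\lra2$ on a finite set $J\subseteq\Lambda$ extends to a point of the fibre if and only if it satisfies \eqref{constraint} for all pairs from $J$. For fixed $v$, this is a clopen condition on $u$. So $q_A$ maps basic open sets to open sets. The case $J=\varnothing$ shows that $q_A$ is surjective.

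\textbf{Step 2}. Suppose that $u\mapsto(u,(s_\eta(u))_{\eta\in\Lambda})$ is a section over $A^*$. Each $s_\eta\colon A^*\lra2$ is continuous, and hence so is $r_\eta=s_\eta|_G+\gamma_\eta\colon G\lra2$. By \eqref{constraint},
\begin{equation}\label{depends}
\eta|_\alpha=\theta|_\alpha\ \Longrightarrow\ r_\eta|_{T_\alpha}=r_\theta|_{T_\alpha}.
\end{equation}
Define one element $\eta\in\Lambda$ by recursion. Given $\eta|_\alpha$, choose any $\theta\in\Lambda$ that extends it, and put $\eta(\alpha)=r_\theta|_{T_\alpha}$. By \eqref{depends}, the completed sequence satisfies $\eta(\alpha)=r_\eta|_{T_\alpha}$ for all $\alpha$. Hence $\hat\eta=r_\eta$, and
\[s_\eta|_G=r_\eta+\gamma_\eta=\hat\eta+\gamma+\hat\eta=\gamma.\]
So $s_\eta$ is a continuous extension of $\gamma$ to $A^*$, a contradiction.
\end{proof}

\begin{lem}\label{nosection}
There are a zero-dimensional compact Hausdorff space $Y$ of weight at most $2^{\aleph_1}$ and a continuous open surjection $q\colon Y\lra\N^*$ that has no section over $A^*$ for any infinite $A\subseteq\N$.
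\end{lem}

\begin{proof}
Let $A$ range over the infinite subsets of $\N$, and put
\[Y=\Big\{(u,(y_A)_A)\in\N^*\times\prod_A2^{\Lambda_A}\ \Big|\ (u,y_A)\in Y_A\text{ for all }A\Big\}.\]
This is a closed subset of a zero-dimensional compact Hausdorff space of weight at most $2^{\aleph_1}$. Let $q$ be the projection to $\N^*$. It is surjective because every $q_A$ is.

A basic open subset of $Y$ is given by conditions $u\in W$ and $y_A\in W_A$, for $A$ in a finite set $\mathcal{F}$, where $W$ and the $W_A$ are open. Its image is the open set
\[W\cap\bigcap_{A\in\mathcal{F}}q_A\big(Y_A\cap(\N^*\times W_A)\big).\]
So $q$ is open. A section of $q$ over $A^*$ would give a section of $q_A$ over $A^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Take $q\colon Y\lra\N^*$ from Lemma \ref{nosection}, and let $X$ be the disjoint union of the sets $\N$ and $Y$. Declare $U\subseteq X$ open if
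\[U\cap Y\text{ is open in }Y\qquad\text{and}\qquad q(U\cap Y)\subseteq(U\cap\N)^*.\]
This is a topology, since $A\mapsto A^*$ is monotone and preserves finite intersections. Each $\{n\}$, for $n\in\N$, is clopen. The set $\N\cup V$ is open for every open $V\subseteq Y$. So $Y$ is a closed subspace of $X$ with its original topology, and $X$ is $T_1$. An irreducible closed set either contains a clopen point or lies in the Hausdorff space $Y$; in both cases it is a singleton. Thus $X$ is sober.

\textbf{Step 1}. $X$ has a base of compact open sets. If $C\subseteq Y$ is clopen, then $q(C)$ is clopen because $q$ is open. Consider the open sets
\[A\cup C,\qquad\text{where $C\subseteq Y$ is clopen, $A\subseteq\N$ and $A^*=q(C)$}.\]
They include $X$ and the singletons $\{n\}$, and there are at most $2^{\aleph_1}$ of them.

Let $U$ be open and $y\in U\cap Y$. Choose a clopen $C$ with $y\in C\subseteq U\cap Y$, and $A$ with $A^*=q(C)$. Then $A\setminus U$ is finite, so we may assume that $A\subseteq U$. Hence these sets form a base.

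Given an open cover of $A\cup C$, let $U$ be the union of finitely many members that cover $C$. Then $A^*=q(C)\subseteq(U\cap\N)^*$, so $A\setminus U$ is finite. Hence $A\cup C$ is compact. In particular, $X$ is compact and locally compact.

\textbf{Step 2}. If $g\colon K\lra X$ is continuous and $K$ is compact Hausdorff, then $A=g(K)\cap\N$ is finite. Suppose that $A$ is infinite. Choose $k_n\in g^{-1}(n)$ for each $n\in A$. Extend $n\mapsto k_n$ to a continuous map from $\beta A=A\cup A^*$ to $K$, and compose it with $g$. This gives a continuous map $s\colon\beta A\lra X$ with $s(n)=n$ for all $n\in A$.

Let $u\in A^*$. For each open neighborhood $U$ of $s(u)$, the set $s^{-1}(U)\cap A=U\cap A$ belongs to $u$. Since $u$ contains no finite set, $s(u)\notin\N$, and so $s(u)\in Y$. Now let $B$ be a member of the ultrafilter $q(s(u))$. Then $B\cup q^{-1}(B^*)$ is an open neighborhood of $s(u)$, so $B\cap A\in u$. Thus $q(s(u))\subseteq u$, and the two ultrafilters are equal. Hence $s$ restricts to a section of $q$ over $A^*$, contrary to Lemma \ref{nosection}.

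\textbf{Step 3}. By Step 2, for every such $g$ the set $g^{-1}(\N)$ is a finite union of clopen sets. So $Y$ is $k$-open in $X$. But $Y$ is not open, because $q(Y)=\N^*$ is not contained in $\varnothing^*=\varnothing$. Therefore $X$ is not compactly generated.
\end{proof}

Step 2 shows a little more. Every continuous map from a compact Hausdorff space to $X$ is also continuous as a map to the topological sum $\N\sqcup Y$. So maps from compact Hausdorff spaces do not distinguish the compact space $X$ from a Hausdorff space that is not compact.

\begin{cor}\label{threshold}
The least weight of a locally compact sober space that is not compactly generated is at least $\aleph_2$ and at most $2^{\aleph_1}$. If $2^{\aleph_1}=\aleph_2$, it is exactly $\aleph_2$.
\end{cor}

\begin{proof}
Combine Corollary \ref{collapse} and Theorem \ref{large}.
\end{proof}

The value of this cardinal when $2^{\aleph_1}>\aleph_2$ is left open.

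\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{Day} B. Day, A reflection theorem for closed categories, J. Pure Appl. Algebra 2 (1972) 1--11.

\bibitem{Dobbertin} H. Dobbertin, Refinement monoids, Vaught monoids, and Boolean algebras, Math. Ann. 265 (1983) 473--487.

\bibitem{ELS} M. Escard\'o, J. Lawson, A. Simpson, Comparing Cartesian closed categories of (core) compactly generated spaces, Topology Appl. 143 (2004) 105--145.

\bibitem{Gierz} G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove, D. S. Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem{HK} H. Harnisch, E. Kirchberg, The inverse problem for primitive ideal spaces, arXiv:2401.05917.

\bibitem{Hausdorff} F. Hausdorff, Summen von $\aleph_1$ Mengen, Fund. Math. 26 (1936) 241--255.

\bibitem{HL} K. H. Hofmann, J. D. Lawson, The spectral theory of distributive continuous lattices, Trans. Amer. Math. Soc. 246 (1978) 285--310.

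\bibitem{Isbell} J. Isbell, A distinguishing example in $k$-spaces, Proc. Amer. Math. Soc. 100 (1987) 593--594.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kirchberg} E. Kirchberg, The range of generalized Gelfand transforms on $C^*$-algebras, J. Operator Theory 55 (2006) 239--251.

\bibitem{LZ} H. Lai, D. Zhang, Completely distributive enriched categories are not always continuous, Theory Appl. Categ. 35 (2020) 64--88.

\bibitem{Wehrung} F. Wehrung, Non-measurability properties of interpolation vector spaces, Israel J. Math. 103 (1998) 177--206.

\bibitem{YZ} J. Yu, D. Zhang, Continuous $[0,1]$-lattices and injective $[0,1]$-approach spaces, arXiv:2102.02939.

\end{thebibliography}

\end{document}
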